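\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{restate}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\mathbf p}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\0}{\mathbf 0}
\newcommand{\NP}{\mathsf{NP}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
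\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\LD}{LD}

\title[Sections with the most lattice points]{Sections with the Most Lattice Points:\\ Complexity and Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An optimal $\ell$-flat of a polytope $P\subset\R^d$ is an $\ell$-dimensional affine subspace containing as many lattice points of $P$ as possible. For $\ell=1$, Averkov, Brose, De~Loera, Lopez-Campos and Torres proved that such a flat can be found in polynomial time when $d$ is fixed, and that the number of optimal flats of $kP$ is eventually a quasi-polynomial in $k$. We settle both questions for all $2\le\ell\le d-1$. For every such fixed pair $(d,\ell)$, the problem has a fully polynomial-time approximation scheme, while its decision version is $\NP$-complete even for lattice simplices. The reduction also shows that optimizing the number of lattice points over the translates of a triangle is $\NP$-hard. Finally, the conjectured quasi-polynomiality holds for $\ell=2$ in every dimension and fails for every $3\le\ell\le d-1$.
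\end{abstract}

\maketitle

\noindent\emph{Mathematics Subject Classification.} 52B20, 52B55, 52C07, 68Q17, 68W25.

\section{Introduction}

How should one slice a polytope in order to capture the largest number of its lattice points? We use the following terminology.

\begin{definition}
Let $P\subset\R^d$ be a polytope and $0\le \ell\le d$. An \emph{$\ell$-flat} is an affine subspace of dimension $\ell$. Put
\[
g_\ell(P):=\max\{|P\cap H\cap\Z^d| \colon H \text{ is an $\ell$-flat}\}.
\]
An $\ell$-flat attaining this maximum is \emph{optimal} for $P$.
\end{definition}

\emph{This paper determines, for every pair $(d,\ell)$, the complexity of finding an optimal flat and whether optimal flats obey an Ehrhart-type theorem.}

\medskip
{\bf Motivation and related work.}
The number $g_1(P)-1$ is the \emph{lattice diameter} of $P$. Averkov, Brose, De~Loera, Lopez-Campos and Torres \cite[Section~2]{ABDLT} compute it, together with an optimal line, in polynomial time for rational polytopes of fixed dimension. They name the complexity for higher-dimensional sections as an open problem. They also prove that the number of optimal lines in the dilates of a lattice polytope is eventually a quasi-polynomial, and they conjecture the same for $2\le\ell\le d-1$ \cite[Section~4]{ABDLT}. Inequalities for lattice points in sections are studied in \cite{GGZ,FH}. For the continuous problem of finding a hyperplane section of largest volume, algorithms are given in \cite{BDLM}.

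The closest hardness results concern translates of a polytope. Eisenbrand and H\"ahnle \cite{EH} proved that it is $\NP$-hard to minimize the number of lattice points over the horizontal translates of a polygon with arbitrarily many edges. They also gave an approximation scheme for that problem, which treats wide and thin polygons separately. Nguyen and Pak \cite{NP21} proved hardness with a bounded number of vertices, namely for polytopes in $\R^6$ with at most $64$ vertices. On the positive side, maximizing a non-negative polynomial over the lattice points of a polytope of fixed dimension has a fully polynomial-time approximation scheme \cite{DHKW}. That result does not cover our problem, since the number of lattice points in a section is not a polynomial function of the flat.

\subsection*{Our Contributions}

In Section~\ref{sec:fptas} we show that sections of every dimension can be optimized to any prescribed relative accuracy.

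\begin{restate}{thm:fptas}
Fix $1\le\ell\le d-1$. Given a rational polytope $P\subset\R^d$ and a rational $\varepsilon\in(0,1)$, an $\ell$-flat $H$ with $|P\cap H\cap\Z^d|\ge(1-\varepsilon)g_\ell(P)$ can be computed in time polynomial in the input size and $1/\varepsilon$.
\end{restate}

In Section~\ref{sec:hard} we show that exact optimization is hard as soon as $\ell\ge2$, for instance for plane sections of lattice tetrahedra.

\begin{restate}{thm:hard}
Fix $2\le\ell\le d-1$. Given a rational polytope $P\subset\R^d$ and a positive integer $K$, it is $\NP$-complete to decide whether $g_\ell(P)\ge K$. This remains true if $P$ is required to be a $d$-dimensional lattice simplex.
\end{restate}

The cases $\ell=0$, $\ell=1$ and $\ell=d$ are polynomial by \cite{Lenstra}, \cite{ABDLT} and \cite{Barvinok}, respectively. Hence, if $\mathsf P\ne\NP$, then $g_\ell$ is computable in polynomial time in fixed dimension $d$ \emph{if and only if} $\ell\in\{0,1,d\}$. Our reduction also brings the hardness theorems of \cite{EH} and \cite{NP21} down to two dimensions and three vertices.

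\begin{restate}{thm:triangle}
Given a rational triangle $T\subset\R^2$, it is $\NP$-hard to compute the maximum of $|(T+\xi\be_1)\cap\Z^2|$ over $\xi\in\R$, and it is $\NP$-hard to compute the minimum.
\end{restate}

In Section~\ref{sec:qp} we count optimal flats, using the notation of \cite{ABDLT}.

\begin{definition}
For a $d$-polytope $P$ and a positive integer $k$, we write $\LD^\ell_P(k)$ for the number of optimal $\ell$-flats of $kP$.
\end{definition}

For large $k$ this number is finite and equals the number of optimal sections (Lemma~\ref{lem:directions}). The conjecture of \cite{ABDLT} asserts that, for lattice polytopes and $2\le\ell\le d-1$, it eventually agrees with a quasi-polynomial of degree $d-\ell$. We find the exact range in which quasi-polynomiality holds.

\begin{restate}{thm:planes}
Let $d\ge3$ and let $P\subset\R^d$ be a rational $d$-polytope. Then $\LD_P^2(k)$ and $g_2(kP)$ eventually agree with quasi-polynomials, the former of degree at most $d-2$.
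\end{restate}

\begin{restate}{thm:pell}
For all $3\le\ell\le d-1$ there is a lattice $d$-polytope $P$ such that neither $\LD_P^\ell(k)$ nor $g_\ell(kP)$ eventually agrees with a quasi-polynomial.
\end{restate}

The degree in Theorem~\ref{thm:planes} can be smaller than $d-2$; see Example~\ref{ex:simplex}.

\subsection*{Notation}
We write $\N=\{0,1,\dots\}$. All numbers are encoded in binary. In fixed dimension, vertex and inequality descriptions of a polytope can be converted into each other in polynomial time, and so we do not distinguish between them. We use Barvinok's theorem \cite{Barvinok} that the lattice points of a rational polytope of fixed dimension can be counted in polynomial time.

A \emph{lattice flat} is the affine hull of a non-empty subset of $\Z^d$. \emph{Lattice coordinates} on an $e$-dimensional lattice flat $A$ are given by an affine bijection $A\to\R^e$ that maps $A\cap\Z^d$ onto $\Z^e$. For a rational $\ell$-dimensional linear subspace $W$, we fix a linear map $\pi_W\colon\R^d\to\R^{d-\ell}$ with kernel $W$ and $\pi_W(\Z^d)=\Z^{d-\ell}$. The lattice flats with direction $W$ are then the flats $\pi_W^{-1}(\bp)$ with $\bp\in\Z^{d-\ell}$. Lattice coordinates and $\pi_W$ are computable in polynomial time by Hermite normal forms.

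\section{An approximation scheme for optimal flats in fixed dimension}\label{sec:fptas}

Our algorithm lists $\varepsilon^{-O(1)}$ candidate flats and returns the best one. As in \cite{Lenstra,EH}, the analysis distinguishes between wide and thin sets. Here the distinction is applied to the unknown optimal section. Implicit constants in this section depend only on $d$.

A \emph{box of format} $n_1\ge\dots\ge n_e\ge1$ is a product of $e$ intervals of integers with these cardinalities. We put $n_i:=1$ for $i>e$.

\begin{lemma}\label{lem:proj}
Let $B\subset\Z^e$ be a box of format $n_1\ge\dots\ge n_e$, and let $F\subseteq\R^e$ be a flat of dimension at most $\ell$.
\begin{enumerate}
\item[(a)] We have $|F\cap B|\le n_1\cdots n_\ell$.
\item[(b)] If $i\le\min(\ell,e)$ and $\be_i$ is not parallel to $F$, then $|F\cap B|\le n_1\cdots n_{\ell+1}/n_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Some projection onto $\dim F$ coordinates is injective on $F$, which gives (a). In (b), deleting the $i$th coordinate is injective on $F$, and we apply (a) to the images of $F$ and $B$.
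\end{proof}

The next lemma is the rounding step of Lenstra's algorithm \cite{Lenstra}. We include a proof of the form that we need.

\begin{lemma}\label{lem:round}
There is a constant $\rho=\rho(d)\ge 1$ with the following property. Given a full-dimensional rational polytope $Q\subset\R^e$, where $1\le e\le d$, one can compute in polynomial time a basis $\bu_1,\dots,\bu_e$ of $\Z^e$, a point $\bc$, and numbers $r_1\ge\dots\ge r_e>0$ such that, in this basis,
\[
\bc+\prod_{i=1}^e[-r_i,r_i]\subseteq Q\subseteq\bc+\rho\prod_{i=1}^e[-r_i,r_i].
\]
\end{lemma}

\begin{proof}
Choose a simplex of largest volume among those spanned by vertices of $Q$, and let $\bc$ be its centroid. By maximality, all points of $Q$ have barycentric coordinates in $[-1,1]$. This yields an invertible rational linear map $T$ with $[-1,1]^e\subseteq T(Q-\bc)\subseteq O(1)\cdot[-1,1]^e$. The algorithm of \cite{LLL} computes a basis $\bu_1,\dots,\bu_e$ of $\Z^e$ with $\prod_i\|T\bu_i\|_2\le2^{e(e-1)/4}|\det T|$. By Cramer's rule and Hadamard's inequality,
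\[
|t_i|\,\|T\bu_i\|_2\le 2^{e(e-1)/4}\,\|T(t_1\bu_1+\dots+t_e\bu_e)\|_2
\]
for all real $t_1,\dots,t_e$. Both inclusions follow for $r_i:=1/(e\|T\bu_i\|_\infty)$, and we sort the basis accordingly.
\end{proof}

\begin{lemma}\label{lem:boxes}
There is a constant $C=C(d)\ge2\rho+1$ with the following property. Given a rational polytope $P\subset\R^d$, one can compute in polynomial time a family $\mathcal A$ of at most $C$ lattice flats covering $P\cap\Z^d$ and, in suitable lattice coordinates on each $A\in\mathcal A$, a box $B_A\supseteq P\cap A\cap\Z^d$ with $|B_A|\le C\,|P\cap A\cap\Z^d|$.
\end{lemma}

\begin{proof}
We use induction on $e=\dim P$. The claim is trivial if $e\le0$ or if $\aff(P)$ contains no lattice point. Otherwise apply Lemma~\ref{lem:round} in lattice coordinates on $\aff(P)$. If $r_e\ge1$, then $P$ has at least $r_1\cdots r_e$ lattice points, and they lie in a box of format $n_i=\lfloor2\rho r_i\rfloor+1\le(2\rho+1)r_i$. So we can take $\mathcal A=\{\aff(P)\}$. If $r_e<1$, then the last coordinate takes at most $2\rho+1$ integer values on $P$, and we apply the induction hypothesis to the corresponding slices.
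\end{proof}

By the pigeonhole principle, applied to the coordinates after the $\ell$th, the format of each $B_A$ satisfies
\begin{equation}\label{eq:format}
n_1\cdots n_\ell\le C\,g_\ell(P).
\end{equation}

\begin{lemma}\label{lem:net}
Given a rational polytope $R\subset\R^e$, where $e\le d$, and an integer $\omega\ge1$, one can compute, in time polynomial in the size of $R$ and in $\omega$, a set $X\subset\Z^e$ with $|X|=O(\omega^{e})$ that meets $(1-\frac1\omega)\bp+\frac1\omega R$ for every $\bp\in R\cap\Z^e$.
\end{lemma}

\begin{proof}
We use induction on $e$, the case $e=0$ being trivial. Passing to the affine hull, we may assume that $R$ is full-dimensional, and we apply Lemma~\ref{lem:round}. If $r_e<\omega$, the lattice points of $R$ lie in $O(\omega)$ slices, and we take the union of the sets obtained for these slices. If $r_e\ge\omega$, let $X$ be the intersection of the outer box with $\prod_i\lfloor r_i/\omega\rfloor\Z$. It has $O(\omega^e)$ points. The set $(1-\frac1\omega)\bp+\frac1\omega R$ lies in $R$ and contains a translate of $\prod_i[-r_i/\omega,r_i/\omega]$, so it meets $X$.
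\end{proof}

\begin{theorem}\label{thm:fptas}
Fix $1\le\ell\le d-1$. Given a rational polytope $P\subset\R^d$ and a rational $\varepsilon\in(0,1)$, an $\ell$-flat $H$ with $|P\cap H\cap\Z^d|\ge(1-\varepsilon)g_\ell(P)$ can be computed in time polynomial in the input size and $1/\varepsilon$.
\end{theorem}

\begin{proof}
We may assume that $g:=g_\ell(P)\ge1$. Put $\omega:=\lceil3dC^3/\varepsilon\rceil$. Call an $\ell$-dimensional subspace of $\R^e$ \emph{short} if it has a basis of integer vectors whose $\ell\times\ell$ minors all have absolute value at most $\ell!\,C^{\ell+1}$. The minors determine the subspace, so for $e\le d$ the short subspaces form a finite list that does not depend on the input.

\emph{The algorithm:} Compute $\mathcal A$ as in Lemma~\ref{lem:boxes}, and form two kinds of candidates.
\begin{enumerate}
\item For $A\in\mathcal A$, let $U_A$ be spanned by those coordinate directions of $B_A$ for which $n_i\ge\omega^3$. Cover $B_A$ by at most $\omega^{3d}$ lattice flats with direction $U_A$. Let $\mathcal F$ be the family of all these flats, over all $A$. Whenever the affine hull of at most $\ell+1$ members of $\mathcal F$ has dimension at most $\ell$, extend it arbitrarily to a lattice $\ell$-flat and take this flat as a candidate.
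\item For each $A\in\mathcal A$ and each $\ell$-dimensional subspace $W$ that is parallel to $A$ and short in the coordinates of $A$, apply Lemma~\ref{lem:net} to $R=\pi_W(P)$. Take the flats $\pi_W^{-1}(\bp)$, $\bp\in X$, as candidates.
\end{enumerate}
There are $O(\omega^{3d(\ell+1)})$ candidates. Evaluate each by Barvinok's algorithm and return the best. This takes polynomial time.

\emph{Correctness:} Let $H$ be optimal, $S:=P\cap H\cap\Z^d$ and $Q:=\conv(S)$. If $\dim Q=\ell$, apply Lemma~\ref{lem:round} to $Q$ in lattice coordinates on $H$. Call $S$ \emph{wide} if $\dim Q=\ell$ and $r_\ell\ge\omega$, and \emph{thin} otherwise.

\emph{Case 1: $S$ is thin.} Then $S$ is covered by at most $C\omega$ flats of dimension $\ell-1$. Consider an $A\in\mathcal A$ that meets $S$, and let $(n_i)$ be the format of $B_A$. There are three possibilities.
\begin{itemize}
\item If $n_\ell\ge\omega^2$, then Lemma~\ref{lem:proj}(a) and \eqref{eq:format} give $|S\cap A|\le C\omega\,n_1\cdots n_{\ell-1}\le C^2g/\omega$.
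\item If $n_\ell<\omega^2$ and some coordinate direction with $n_i\ge\omega^3$ is not parallel to $H$, then $i<\ell$. Lemma~\ref{lem:proj}(b), applied to $H\cap A$, gives $|S\cap A|\le Cg\,n_{\ell+1}/n_i\le Cg/\omega$.
\item Otherwise $U_A$ is parallel to $H$. Then every point of $S\cap A$ lies in a member of $\mathcal F$ that is contained in $H$.
\end{itemize}
So the members of $\mathcal F$ contained in $H$ cover all but at most $C^3g/\omega\le\varepsilon g$ points of $S$. Their affine hull lies in $H$, so it is already spanned by at most $\ell+1$ of them. It is therefore contained in a candidate of the first kind.

\emph{Case 2: $S$ is wide.} Since $r_i\ge3$, the set $S$ contains a grid
\[
\Gamma=\{\bx_0+t_1\bu_1+\dots+t_\ell\bu_\ell \colon t_i\in\{0,\dots,\lceil r_i\rceil\}\}.
\]
A proper subflat of $H$ is not parallel to some $\bu_i$, so it contains at most $|\Gamma|/\omega$ points of $\Gamma$. As $|\mathcal A|<\omega$, some $A\in\mathcal A$ contains $H$. Then $\Gamma\subseteq B_A$, so the $j$th coordinate of $\bu_i$, in the coordinates of $A$, has absolute value at most $n_j/r_i$. Moreover $g\le\prod_i(2\rho r_i+1)\le C^\ell r_1\cdots r_\ell$. By \eqref{eq:format}, every $\ell\times\ell$ minor of $(\bu_1,\dots,\bu_\ell)$ has absolute value at most
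\[
\ell!\,\frac{n_1\cdots n_\ell}{r_1\cdots r_\ell}\le\ell!\,C^{\ell+1}.
\]
Hence the direction $W$ of $H$ is short.

Write $H=\pi_W^{-1}(\bp)$. By Lemma~\ref{lem:net} there are a point $\bx\in P$ and a candidate $H'=\pi_W^{-1}(\bp')$ with $\bp'=(1-\frac1\omega)\bp+\frac1\omega\pi_W(\bx)$. By convexity,
\[
(1-\tfrac1\omega)Q+\tfrac1\omega\bx\subseteq P\cap H'.
\]
Measure volume in the basis $\bu_1,\dots,\bu_\ell$. The body $\frac1\omega Q$ contains a translate of $[-\frac12,\frac12]^\ell$. Consider a translate of $\lambda Q$, where $\lambda\ge\frac1\omega$, inside a lattice flat with direction $W$. The union of the unit cubes centered at its lattice points contains a translate of $(\lambda-\frac1\omega)Q$ and is contained in a translate of $(\lambda+\frac1\omega)Q$. Taking $\lambda=1-\frac1\omega$ in $H'$ and $\lambda=1$ in $H$, we obtain
\[
\frac{|P\cap H'\cap\Z^d|}{g}\ge\frac{(1-2/\omega)^\ell\vol(Q)}{(1+1/\omega)^\ell\vol(Q)}\ge1-\frac{3\ell}\omega\ge1-\varepsilon.\qedhere
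\]
\end{proof}

\section{Hardness of computing optimal flats}\label{sec:hard}

Throughout this section $\ell\ge2$ is fixed, and implicit constants depend only on $\ell$. Let $G$ be a graph with vertex set $\{0,\dots,n-1\}$ and $m\ge1$ edges. Let $\mu$ be the largest number of bichromatic edges in a coloring of its vertices with $\ell$ colors. Given $G$ and an integer $\mu_0$, it is $\NP$-complete to decide whether $\mu\ge\mu_0$. For $\ell=2$ this is the unweighted maximum cut problem, and for $\ell\ge3$ it includes $\ell$-colorability \cite[ND16, GT4]{GJ}.

\subsection{Encoding a graph in one slope}

A simplex has too few facets to devote one to each edge of $G$, so we store all of $G$ in the continued fraction of a single slope. Continued fractions were used to compress an instance in a different way by Nguyen and Pak \cite{NP22}. The splitting of a sawtooth sum along convergents is due to Ostrowski \cite{Ostrowski}.

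Let $\|x\|$ be the distance from $x\in\R$ to the nearest integer. Put $B:=8\ell m+1$, $N:=B^n$, and
\[
\Phi(\xi):=\sum_{ij\in E(G)}\min\bigl(\ell\,\|(B^i-B^j)\xi\|,\,1\bigr).
\]

\begin{lemma}\label{lem:graph}
We have $\Phi(\xi)\le\mu$ for all $\xi\in\R$, and $\Phi(\xi)\ge\mu-\frac14$ for some $\xi\in\frac1N\Z$.
\end{lemma}

\begin{proof}
We round on the circle, in the spirit of \cite{GW}. Cut $\R/\Z$ into $\ell$ equal half-open arcs, rotated uniformly at random, and color the vertex $i$ by the arc containing $B^i\xi$. Two points at distance $s$ lie in different arcs with probability $\min(\ell s,1)$. So $\Phi(\xi)$ is the expected number of bichromatic edges, which is at most $\mu$.

Conversely, take an optimal coloring with colors $\chi_i\in\{0,\dots,\ell-1\}$, and put $\xi:=\sum_{i=0}^{n-1}\lfloor B\chi_i/\ell\rfloor B^{-i-1}$. Then $\|B^i\xi-\chi_i/\ell\|<1/B$ for all $i$. Each bichromatic edge therefore contributes at least $1-2\ell/B\ge1-1/(4m)$ to $\Phi(\xi)$.
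\end{proof}

Define
\[
\psi(x):=x-\lfloor x\rfloor-\tfrac12,\qquad \Psi(\xi,\theta;Y):=\sum_{y=0}^{Y-1}\psi(\xi+\theta y).
\]
Note that $|\psi|\le\frac12$, and that $\psi(-x)=-\psi(x)$ for $x\notin\Z$. For coprime integers $u$ and $v\ge1$, Hermite's identity reads
\begin{equation}\label{eq:hermite}
\Psi(\xi,u/v;v)=\psi(v\xi).
\end{equation}

\begin{lemma}\label{lem:block}
Let $u$ and $v\ge1$ be coprime integers, let $b\ge1$ be an integer, and let $\theta=u/v-\delta/v^2$ with $0<\delta\le1/b$. Then, for all $\xi\in\R$,
\[
\Bigl|\Psi(\xi,\theta;bv)-\int_0^b\psi(v\xi-\delta w)\,dw\Bigr|\le3.
\]
\end{lemma}

\begin{proof}
We use that $\psi(x)\le\psi(x')+(x-x')$ whenever $x'\le x$. Fix $j\in\{0,\dots,b-1\}$. For $jv\le y<(j+1)v$, the number $\xi+\theta y$ lies between $\xi+uy/v-\delta(j+1)/v$ and $\xi+uy/v-\delta j/v$. By \eqref{eq:hermite}, the sum of $\psi(\xi+\theta y)$ over these $y$ lies in the interval
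\[
\bigl[\psi(v\xi-\delta j)-\delta,\ \psi(v\xi-\delta(j+1))+\delta\bigr].
\]
So does $\int_j^{j+1}\psi(v\xi-\delta w)\,dw$. The lengths of these $b$ intervals add up to $\psi(v\xi-\delta b)-\psi(v\xi)+2b\delta\le3$.
\end{proof}

\begin{lemma}\label{lem:slope}
From $G$ one can compute in polynomial time coprime integers $0<p<q$ with $q\equiv1\pmod{\ell N^3}$ such that $\theta:=p/q$ and $Y:=(q-1)/\ell$ satisfy
\[
\Bigl|\Psi(\xi,\theta;Y)-N^3\bigl(m(1-\tfrac1\ell)-\Phi(\xi)\bigr)\Bigr|\le10m\qquad\text{for all }\xi\in\tfrac1N\Z.
\]
\end{lemma}

\begin{proof}
List the numbers $B^i-B^j$ and $B^j-B^i$, for $ij\in E(G)$, as $a_1,\dots,a_{2m}$, and put $a_0:=0$. Choose $c_j\in\{1,\dots,N\}$ with $c_j\equiv a_j-a_{j-1}\pmod N$. Put $b:=N^3$ and $M:=\ell b$, and define
\[
\theta=p/q:=[0;c_1,M,c_2,M,\dots,c_{2m},M].
\]
This continued fraction has polynomial size. The denominators of its convergents satisfy
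\[
q_{-1}=0,\quad q_0=1,\quad q_{2j-1}=c_jq_{2j-2}+q_{2j-3},\quad q_{2j}=Mq_{2j-1}+q_{2j-2},
\]
and $q=q_{4m}$. By induction, $q_{2j}\equiv1\pmod M$ and $q_{2j-1}\equiv a_j\pmod N$.

Put $Y_j:=(q_{2j-2}-1)/\ell$. Then $Y_1=0$, $Y_{2m+1}=Y$ and $Y_{j+1}-Y_j=bq_{2j-1}$. Hence
\begin{equation}\label{eq:split}
\Psi(\xi,\theta;Y)=\sum_{j=1}^{2m}\Psi(\xi+\theta Y_j,\theta;bq_{2j-1}).
\end{equation}
Fix $j$, and let $u/v$ be the convergent of index $2j-1$. The usual error formula for convergents gives $\theta=u/v-\delta/v^2$, where
\[
1/\delta=[M;c_{j+1},M,\dots,c_{2m},M]+q_{2j-2}/v\in[M,M+2].
\]
Since $v\theta Y_j\equiv-\delta Y_j/v\pmod1$, Lemma~\ref{lem:block} shows that the $j$th term of \eqref{eq:split} is within $3$ of
\[
\int_{Y_j/v}^{b+Y_j/v}\psi(v\xi-\delta w)\,dw.
\]
We have $Y_j/v\in[0,1]$ and $1/(\ell\delta)\in[b,b+1]$. Replacing the limits of integration by $0$ and $1/(\ell\delta)$ thus changes the integral by at most $1$. The result is $\tau(v\xi)/\delta$, where
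\[
\tau(x):=\int_0^{1/\ell}\psi(x-w)\,dw.
\]
As $|\tau|\le\frac14$, this is within $1$ of $M\tau(v\xi)$, which equals $M\tau(a_j\xi)$ for $\xi\in\frac1N\Z$. Altogether, $\Psi(\xi,\theta;Y)$ is within $10m$ of $M\sum_j\tau(a_j\xi)$.

Finally, for $0\le x\le\frac12$ and $0<w<\frac1\ell$, the sum $\psi(x-w)+\psi(-x-w)$ equals $1-2w$ if $w>x$, and $-2w$ otherwise. Integrating, and using evenness and periodicity, we get
\[
\tau(x)+\tau(-x)=\tfrac1\ell\bigl(1-\tfrac1\ell-\min(\ell\|x\|,1)\bigr)\qquad\text{for all }x\in\R.
\]
Summing this identity over the edges of $G$ proves the lemma.
\end{proof}

\subsection{Hardness for lattice simplices}

We now build a simplex whose horizontal sections have a facet of slope $\theta$. Near the largest of these sections the volume varies so slowly that the fluctuation $N^3\Phi$ dominates.

\begin{theorem}\label{thm:hard}
Fix $2\le\ell\le d-1$. Given a rational polytope $P\subset\R^d$ and a positive integer $K$, it is $\NP$-complete to decide whether $g_\ell(P)\ge K$. This remains true if $P$ is required to be a $d$-dimensional lattice simplex.
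\end{theorem}

\begin{proof}
The problem is in $\NP$: a certificate is a list of at most $\ell+1$ lattice points of $P$, and Barvinok's algorithm counts the lattice points of $P$ in their affine hull.

\emph{Reduction to $d=\ell+1$:} Let $\Delta\subset\R^d$ be a lattice $d$-simplex with $d>\ell$, and let $\Delta':=\conv(\Delta\cup\{\be_{d+1}\})\subset\R^{d+1}$. The only new lattice point is the apex. An $\ell$-flat through the apex contains at most $g_{\ell-1}(\Delta)+1$ lattice points of $\Delta'$. This is at most $g_\ell(\Delta)$, because every $(\ell-1)$-flat misses a vertex of $\Delta$. So $g_\ell(\Delta')=g_\ell(\Delta)$, and it suffices to prove hardness for $d=\ell+1$.

\emph{The simplex:} Adding isolated vertices to $G$, we may assume that $N$ exceeds any given constant. Take $p,q,\theta,Y$ from Lemma~\ref{lem:slope}, and put
\[
h:=Nq,\qquad\beta:=3\cdot\ell!+1,\qquad\alpha:=\beta-1/N.
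\]
Note that $N$, $q$, $h$ and $\beta$ are all congruent to $1$ modulo $\ell$. Let $\Delta$ be the set of all $(\bx,y,z)\in\R^{\ell-1}\times\R\times\R$ with
\[
x_1\ge\theta y,\qquad x_2,\dots,x_{\ell-1}\ge0,\qquad \sum_{i=1}^{\ell-1}x_i\le\theta y+\alpha(h-z),\qquad0\le y\le\beta z.
\]
This is the simplex with vertices $\0$, $(\alpha h\be_i,0,0)$ for $1\le i\le\ell-1$, $(\0,0,h)$, and $(\theta\beta h\be_1,\beta h,h)$. They are lattice points, since $\alpha h=\beta h-q$ and $\theta\beta h=\beta Np$. Also $\Delta\subset[0,\beta h]^\ell\times[0,h]$.

\emph{Horizontal sections:} For $z\in\{0,\dots,h\}$, let $f(z)$ be the number of lattice points of $\Delta$ at height $z$. Put $a=a(z):=\alpha(h-z)$, so that $a\equiv z/N\pmod1$. Let $F$ be the polynomial $F(s):=\binom{s+\ell-1}{\ell-1}$. For a fixed $y\in\{0,\dots,\beta z\}$, the number of admissible $\bx\in\Z^{\ell-1}$ is $F(s_y)$, where
\[
s_y:=\lfloor a+\theta y\rfloor-\lceil\theta y\rceil=a-1-\psi(a+\theta y)-\psi(-\theta y)\ge-1.
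\]
Expand $F$ to first order at $a-1$. The remainder is $O(h^{\ell-3})$, and it vanishes for $\ell=2$. Summing over $y$ gives
\begin{equation}\label{eq:taylor}
f(z)=V(z)-F'(a-1)\,E(z)+O(h^{\ell-2}),
\end{equation}
where
\[
V(z):=(\beta z+1)F(a-1),\qquad E(z):=\Psi(z/N,\theta;\beta z+1)+\Psi(0,-\theta;\beta z+1).
\]
Put $z_0:=(h-1)/\ell\in\Z$ and write $z=z_0+t$. We estimate $E(z)$, $F'(a-1)$ and $V(z)$ in turn.

With $\kappa:=(\beta N-1)/\ell\in\Z$ we have $\kappa q+Y=(\beta h-1)/\ell$, and so $\beta z+1=\kappa q+Y+O(|t|+1)$. By \eqref{eq:hermite}, each of the $\kappa=O(N)$ full periods of length $q$ contributes $O(1)$ to $E(z)$. Since $1\le Y<q$, we also have $\Psi(0,-\theta;Y)=-\Psi(0,\theta;Y)-1$. Lemma~\ref{lem:slope}, together with $\Phi(0)=0$ and $m\le N$, now yields
\begin{align*}
E(z)&=\Psi(z/N,\theta;Y)-\Psi(0,\theta;Y)+O(N+|t|)\\
&=-N^3\Phi(z/N)+O(N+|t|).
\end{align*}

Next, put $D:=F'(a(z_0)-1)$. Then $D=\Theta(h^{\ell-2})$ and $F'(a-1)=D+O(|t|h^{\ell-3})$. Since $N^3\Phi\le N^3m\le h$ and $|t|\le h$, it follows that
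\[
-F'(a-1)E(z)=D\bigl(N^3\Phi(z/N)+O(N+|t|)\bigr).
\]

Lastly, $V(z)$ is the sum of $\frac{\beta\alpha^{\ell-1}}{(\ell-1)!}z(h-z)^{\ell-1}$ and a polynomial in $(z,h)$ of degree at most $\ell-1$ with bounded coefficients. Between $z_0$ and $z$, the second summand changes by $O(|t|h^{\ell-2})$. On $[0,1]$, the function $\zeta(1-\zeta)^{\ell-1}$ attains its maximum only at $\zeta=1/\ell$, where its second derivative is negative. So $z(h-z)^{\ell-1}$ falls short of its maximum over $[0,h]$ by $\Theta(h^{\ell-2}(z-h/\ell)^2)$, and $z-h/\ell=t-1/\ell$.

Inserting these estimates into \eqref{eq:taylor}, we obtain for all $z\in\{0,\dots,h\}$
\begin{equation}\label{eq:main}
\frac{f(z)-V(z_0)}{D}=N^3\Phi(z/N)-\gamma_zt^2+O(N+|t|),
\end{equation}
where $\gamma_z$ lies between two positive constants. By Lemma~\ref{lem:graph}, the right-hand side is always at most $N^3\mu+O(N)$. By the same lemma and the periodicity of $\Phi$, it is at least $N^3(\mu-\frac14)-O(N^2)$ for some $t\in\{0,\dots,N-1\}$. For large $N$ this gives
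\begin{equation}\label{eq:recover}
\Bigl|\frac{\max_zf(z)-V(z_0)}{DN^3}-\mu\Bigr|<\frac12.
\end{equation}

\emph{Other sections:} A non-horizontal hyperplane meets each horizontal hyperplane in an $(\ell-1)$-flat. By Lemma~\ref{lem:proj}(a), it contains at most
\[
(h+1)(\beta h+1)^{\ell-1}=(1+o(1))\,\beta^{\ell-1}h^\ell
\]
lattice points of $\Delta$, as $N\to\infty$. On the other hand, \eqref{eq:main} gives
\[
f(z_0)=V(z_0)+O(h^{\ell-1})=(1+o(1))\,\frac{\beta}{\ell!}\Bigl(1-\frac1\ell\Bigr)^{\ell-1}\beta^{\ell-1}h^\ell.
\]
Since $\beta>3\cdot\ell!$ and $(1-1/\ell)^{\ell-1}>1/3$, the second count is the larger one when $N$ is large. Therefore $g_\ell(\Delta)=\max_zf(z)$. By \eqref{eq:recover},
\[
\mu\ge\mu_0\iff g_\ell(\Delta)\ge K:=\bigl\lceil V(z_0)+DN^3(\mu_0-\tfrac12)\bigr\rceil.
\]
Both $\Delta$ and $K$ are computable from $(G,\mu_0)$ in polynomial time.
\end{proof}

\begin{remark}
The number $g_\ell(P)$ has polynomial size. Hence, for $2\le\ell\le d-1$, the quantity $1/\varepsilon$ in Theorem~\ref{thm:fptas} cannot be replaced by $\log(1/\varepsilon)$ unless $\mathsf P=\NP$.
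\end{remark}

\subsection{Hardness for translates of a triangle}

\begin{theorem}\label{thm:triangle}
Given a rational triangle $T\subset\R^2$, it is $\NP$-hard to compute the maximum of $|(T+\xi\be_1)\cap\Z^2|$ over $\xi\in\R$, and it is $\NP$-hard to compute the minimum.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:slope} with $\ell=2$, and note that $N$ divides $Y$. For a rational $\eta>1$, let $T:=\{(x,y)\colon y\le Y-1,\ y/N\le x\le\eta y\}$ and $K:=(\eta-\frac1N)\binom Y2$. By \eqref{eq:hermite},
\begin{align*}
|(T+\xi\be_1)\cap\Z^2|&=\sum_{y=0}^{Y-1}\bigl(\lfloor\xi+\eta y\rfloor-\lceil\xi+y/N\rceil+1\bigr)\\
&=K-\Psi(\xi,\eta;Y)-\frac YN\,\psi(-N\xi).
\end{align*}
The first expression shows that this step function is non-decreasing on every interval $(\frac tN,\frac{t+1}N]$ with $t\in\Z$. So its maximum is a value at a point of $\frac1N\Z$, and its minimum is a limit from the right at such a point. They equal, respectively,
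\[
K+\frac Y{2N}-\min_{t\in\Z}\Psi(t/N,\eta;Y)\qquad\text{and}\qquad K-\frac Y{2N}-\max_{t\in\Z}\Psi(t/N,\eta;Y).
\]
For the maximum take $\eta=1+\theta$, so that $\Psi(\xi,\eta;Y)=\Psi(\xi,\theta;Y)$. For the minimum take $\eta=2-\theta$. Then $|\Psi(\xi,\eta;Y)+\Psi(-\xi,\theta;Y)|\le1$, because $\xi-\theta y$ is an integer for at most one $y\in\{0,\dots,Y-1\}$. In both cases, by Lemmas~\ref{lem:graph} and~\ref{lem:slope}, the optimum determines the integer $\mu$ up to an error of at most $\frac14+(10m+1)/N^3<\frac12$.
\end{proof}

\section{Ehrhart-type functions counting optimal flats}\label{sec:qp}

The proof for lines in \cite{ABDLT} first bounds the set of optimal directions and then expresses optimality in Presburger arithmetic, the first-order theory of the integers with addition and order. We follow this plan for planes. The new difficulty is that the lattice point counts to be compared are quadratic. Implicit constants in this section may depend on $P$.

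A \emph{Presburger counting function} assigns to an integer parameter vector the number of integer solutions of a Presburger formula, this number being assumed finite. A \emph{linear set} is a set $\bz_0+\N\bv_1+\dots+\N\bv_r$, where all vectors are integral and the $\bv_i$ are linearly independent.

\begin{lemma}[{Woods \cite[Theorem~1.10]{Woods}}]\label{lem:woods}
A Presburger counting function is a piecewise quasi-polynomial. That is, its domain is a finite union of sets, each the intersection of a rational polyhedron with a coset of a lattice, on each of which the function agrees with a rational polynomial. In particular, a Presburger counting function of one parameter $k\in\N$ eventually agrees with a quasi-polynomial.
\end{lemma}

Woods uses variables in $\N$; integer variables are handled one orthant at a time. By triangulating recession cones, we can take the sets in Lemma~\ref{lem:woods} to be linear sets.

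\begin{lemma}\label{lem:directions}
Let $P\subset\R^d$ be a $d$-polytope and $1\le\ell\le d-1$. There is a finite set $\mathcal D$ of rational $\ell$-dimensional subspaces such that, for all large $k$, every optimal $\ell$-flat of $kP$ is spanned by lattice points of $kP$ and has its direction in $\mathcal D$.
\end{lemma}

\begin{proof}
Since $P$ contains an axis-parallel cube, $g_\ell(kP)=\Omega(k^\ell)$. By Lemma~\ref{lem:proj}(a), $g_{\ell-1}(kP)=O(k^{\ell-1})$. So for large $k$ an optimal flat $H$ is spanned by $S:=kP\cap H\cap\Z^d$. Let $W$ be its direction. Blichfeldt's inequality \cite[Chapter~2]{GL} gives
\[
|S|\le\ell+\ell!\,\frac{\vol_\ell(\conv S)}{\det(W\cap\Z^d)}.
\]
As $\vol_\ell(\conv S)=O(k^\ell)$, the determinant of $W\cap\Z^d$ is bounded. This determinant is the length of the integer vector of maximal minors of a basis, so only finitely many $W$ occur.
\end{proof}

\subsection{Planes}

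\begin{theorem}\label{thm:planes}
Let $d\ge3$ and let $P\subset\R^d$ be a rational $d$-polytope. Then $\LD_P^2(k)$ and $g_2(kP)$ eventually agree with quasi-polynomials, the former of degree at most $d-2$.
\end{theorem}

\begin{proof}
Take $\mathcal D$ from Lemma~\ref{lem:directions}. For $W\in\mathcal D$ consider the rational polyhedral cone
\[
C_W:=\{(\bp,k)\in\R^{d-2}\times\R_{\ge0}\colon\bp\in k\,\pi_W(P)\}.
\]
For $\bz=(\bp,k)\in C_W$, write $\kappa(\bz):=k$. Let $a_W(\bz)$ be the area of $kP\cap\pi_W^{-1}(\bp)$, divided by $\det(W\cap\Z^d)$. For integral $\bz$, let $f_W(\bz)$ be the number of lattice points in this section. We call $(W,\bz)$ optimal if $\pi_W^{-1}(\bp)$ is optimal for $kP$.

The non-empty fibers of a polytope under a linear map vary continuously. So $a_W$ is continuous on $C_W$, and it is homogeneous of degree two. Since the section has diameter $O(k)$,
\begin{equation}\label{eq:area}
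f_W(\bz)=a_W(\bz)+O(k+1).
\end{equation}

\emph{Step 1: quadratic pieces.} By Lemma~\ref{lem:woods}, the integer points of $C_W$ form a finite union of linear sets on each of which $f_W$ is a rational polynomial. Let $L=\bz_0+\sum_i\N\bv_i$ be one of them, and let $\sigma\subseteq C_W$ be the cone generated by the $\bv_i$. For $\bw\in\sum_i\N\bv_i$, equation \eqref{eq:area} shows that $f_W(\bz_0+s\bw)/s^2\to a_W(\bw)$ as $s\to\infty$. Hence $a_W$ agrees on $\sigma$ with a rational quadratic form, and
\begin{equation}\label{eq:quadratic}
f_W(\bz_0+\bw)=a_W(\bw)+\lambda(\bw)\qquad\text{for }\bw\in\textstyle\sum_i\N\bv_i,
\end{equation}
where $\lambda$ is a rational affine function depending on $W$ and $L$.

\emph{Step 2: sections of largest area.} Let $A$ be the largest value of the functions $a_W$ on the finitely many polytopes $\sigma\cap\{\kappa=1\}$. Each $\pi_W(P)$ is full-dimensional, so each of its points is a limit of points $\bp_k/k\in\pi_W(P)$ with $\bp_k$ integral. By \eqref{eq:area},
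\begin{equation}\label{eq:lower}
g_2(kP)\ge(A-o(1))k^2.
\end{equation}

Consider a rational quadratic polynomial on a rational polytope. Each maximizer is a critical point of the restriction to the affine hull of some face containing it. For a given face, these critical points form a rational flat on which the polynomial is constant. So the maximum is rational, and the maximizers form a finite union of rational polytopes. In our situation the set of maximizers is also convex, because $\sqrt{a_W}$ is concave on $C_W\cap\{\kappa=1\}$ by the Brunn--Minkowski inequality.

Therefore $A$ is rational, the quadratic form $h:=A\kappa^2-a_W$ is non-negative on $\sigma$, and its zero set $Z$ in $\sigma$ is a rational polyhedral cone. Triangulate $\sigma$ rationally so that $Z$ is a union of cones. By convexity, $Z$ meets each cone of the triangulation in a single face. Choose generators for these cones in the lattice $\sum_i\Z\bv_i$, all with the same value of $\kappa$. Then $L$ is a finite union of linear sets with the new generators. A formula of the form \eqref{eq:quadratic} holds on each of them, since translating the argument of a quadratic form changes it by an affine function. So we may assume from now on that, for every $L$, all $\kappa(\bv_i)$ are equal and $Z$ is generated by a subset $\{\bv_i\colon i\in I\}$.

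\emph{Step 3: optimal planes stay close to $Z$.} Write $\bw=\sum_in_i\bv_i=\bw_1+\bw_2$, where $\bw_1$ collects the terms with $i\in I$, and put $\nu:=\sum_{i\notin I}n_i$. The polynomial $s\mapsto h(\bw_1+s\bw_2)$ vanishes at $0$ and is non-negative for $s\ge0$. Its linear coefficient is therefore non-negative, and
\begin{equation}\label{eq:growth}
h(\bw)\ge h(\bw_2)\ge c\,\nu^2
\end{equation}
for a constant $c>0$. The last inequality holds because $h$ is positive on the compact set $\conv\{\bv_i\colon i\notin I\}$.

If $I=\emptyset$, then \eqref{eq:quadratic} and \eqref{eq:growth} give $f_W\le(A-c')k^2+O(k+1)$ on $L$, for some $c'>0$. By \eqref{eq:lower}, $L$ contains no optimal points with large $k$. If $I\ne\emptyset$, pick $j\in I$ and put $\bw':=\bw_1+\nu\bv_j$. Then $\kappa(\bw')=\kappa(\bw)$ and $h(\bw')=0$, so
\[
f_W(\bz_0+\bw')-f_W(\bz_0+\bw)=h(\bw)+\lambda(\bw')-\lambda(\bw)\ge c\,\nu^2-O(\nu).
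\]
Thus $\nu$ is bounded by a constant whenever $(W,\bz_0+\bw)$ is optimal. The optimal points of $L$ therefore lie in finitely many linear sets $L'=\bz_1+\sum_{i\in I}\N\bv_i\subseteq L$. Since $a_W=A\kappa^2$ on $Z$, equation \eqref{eq:quadratic} shows that $f_W-A\kappa^2$ is a rational \emph{affine} function on each $L'$.

\emph{Step 4: a Presburger formula.} Let $\mathcal T$ be the set of pairs $(W,\bz)$ such that $\bz$ lies in one of the sets $L'$ constructed for $W$. For large $k$, a pair $(W,(\bp,k))$ is optimal if and only if it belongs to $\mathcal T$ and
\[
f_W(\bp,k)-Ak^2\ge f_{W'}(\bp',k)-Ak^2\qquad\text{for all }(W',(\bp',k))\in\mathcal T.
\]
By Step 3, after distinguishing the finitely many sets $L'$ and clearing denominators, this is a Presburger condition on $(\bp,k)$. We apply Lemma~\ref{lem:woods} and sum over $W\in\mathcal D$ to see that $\LD_P^2(k)$ is eventually a quasi-polynomial. Its degree is at most $d-2$, since $k\,\pi_W(P)$ has $O(k^{d-2})$ lattice points.

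Likewise, a fixed integer multiple of $g_2(kP)-Ak^2$ has a Presburger graph for large $k$. Its positive and negative parts are then Presburger counting functions. So $g_2(kP)$ is eventually a quasi-polynomial as well.
\end{proof}

The conjectured degree $d-\ell$ need not be attained, for any $\ell$.

\begin{example}\label{ex:simplex}
Let $P=\conv(\0,\be_1,\dots,\be_d)$ and $1\le\ell\le d-1$. Any $\ell$-flat $H$ projects bijectively onto some $\ell$ coordinates, say the first ones. This embeds $kP\cap H\cap\Z^d$ into the lattice points of the $k$th dilate of the standard $\ell$-simplex. So the $\ell$-faces of $kP$ span optimal flats, and for an optimal $H$ the embedding is onto. Such an $H$ contains $k\be_1,\dots,k\be_\ell$ and a lattice point $\bx\in kP$ over the origin. Its point over $\be_1$ is $\bx+(k\be_1-\bx)/k$, which must be integral. Hence $\bx\in k\Z^d$, so $\bx$ is a vertex of $kP$. It follows that $\LD_P^\ell(k)=\binom{d+1}{\ell+1}$ for all $k\ge1$.
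\end{example}

\subsection{Flats of dimension at least three}

Step 2 above relies on the fact that the critical points of a quadratic polynomial are defined by linear equations. For a cubic polynomial they can be irrational. Ties between neighboring sections are then governed by a Pell equation.

\begin{theorem}\label{thm:pell}
For all $3\le\ell\le d-1$ there is a lattice $d$-polytope $P$ such that neither $\LD_P^\ell(k)$ nor $g_\ell(kP)$ eventually agrees with a quasi-polynomial.
\end{theorem}

\begin{proof}
Let $P$ be the lattice polytope of all $(\bx,s,\by)\in\R_{\ge0}^\ell\times[1,2]\times[0,1]^{d-\ell-1}$ with
\[
x_1\le s,\qquad x_2\le5-s,\qquad x_3\le6-s,\qquad x_i\le2\quad(4\le i\le\ell).
\]

\emph{The optimal flats:} Call an $\ell$-flat horizontal if $s$ and $\by$ are constant on it. For $s\in\{k,\dots,2k\}$ and $\by\in\{0,\dots,k\}^{d-\ell-1}$, the corresponding horizontal flat contains $(2k+1)^{\ell-3}f_k(s)$ lattice points of $kP$, where
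\[
f_k(s):=(s+1)(5k+1-s)(6k+1-s).
\]
On a non-horizontal flat, one of the last $d-\ell$ coordinates is not constant. Slicing along this coordinate and using Lemma~\ref{lem:proj}(a), we see that the flat contains at most $(k+1)(5k+1)(4k+1)(2k+1)^{\ell-3}$ lattice points of $kP$. For $k\ge2$ we have
\[
(k+1)(5k+1)(4k+1)<(2k+1)(3k+1)(4k+1)=f_k(2k),
\]
so all optimal flats are horizontal. Next,
\[
f_k(s)-f_k(s-1)=3s^2-(22k+5)s+(5k+1)(6k+1).
\]
The larger root of this quadratic exceeds $2k$, and the smaller one is
\[
\sigma_k:=\frac{22k+5-\sqrt{124k^2+88k+13}}6.
\]
We have $\sigma_k=\sigma k+c+o(1)$ for a constant $c$, where $\sigma:=(11-\sqrt{31})/3\in(1,2)$. So, for large $k$, the maximum of $f_k$ on $\{k,\dots,2k\}$ is attained exactly at $\sigma_k-1$ and $\sigma_k$ if $\sigma_k\in\Z$, and only at $\lfloor\sigma_k\rfloor$ otherwise. For large $k$, therefore,
\begin{equation}\label{eq:ties}
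\LD_P^\ell(k)=(k+1)^{d-\ell-1}\cdot\begin{cases}2&\text{if }\sigma_k\in\Z,\\1&\text{otherwise.}\end{cases}
\end{equation}

\emph{Ties occur infinitely often:} The equation $v^2=124k^2+88k+13$ is equivalent to
\[
u^2-31v^2=81,\qquad\text{where }u=62k+22.
\]
It has the solution $(u,v)=(84,15)$, corresponding to $k=1$. The ring $\Z[\sqrt{31}]$ has a unit $\eta>1$ of norm $1$. Replacing $\eta$ by a power, we may assume that $\eta\equiv1\pmod{186}$. The numbers $u+v\sqrt{31}=(84+15\sqrt{31})\eta^j$, $j\in\N$, give infinitely many positive solutions with $u\equiv84$ and $v\equiv15\pmod{186}$. For each of them, $k=(u-22)/62$ is an integer with $k\equiv1\pmod3$. Then $22k+5-v\equiv27-15\equiv0\pmod6$, so $\sigma_k\in\Z$.

\emph{Ties are not periodic:} Suppose that $\LD_P^\ell$ eventually agrees with a quasi-polynomial of period $q$. Some residue class modulo $q$ contains infinitely many $k$ with $\sigma_k\in\Z$. By \eqref{eq:ties}, the polynomial belonging to this class is $2(k+1)^{d-\ell-1}$, and so $\sigma_k\in\Z$ for all large $k$ in the class. But then the integers $\sigma_{k+q}-\sigma_k$ converge to the irrational number $q\sigma$, a contradiction.

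Finally, using $3\sigma^2-22\sigma+30=0$, we find
\[
\lim_{k\to\infty}\frac{g_\ell(kP)}{k^\ell}=2^{\ell-3}\sigma(5-\sigma)(6-\sigma)=2^{\ell-3}\cdot\frac{330-62\sigma}9.
\]
This number is irrational, whereas an eventually integer-valued quasi-polynomial has rational coefficients.
\end{proof}

\end{document}
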